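\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vac}{|0\rangle}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\Caff}{C_{\mathrm{aff}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Twisted Vertex Operators on Algebraic Curves: Direct Proofs}
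\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $H$ act on a conformal vertex algebra $V$ and on a
curve $C$. Frenkel and Szczesny proved that twisted $V$--modules
placed along an orbit define a canonical $H$--invariant section of the
dual vertex algebra bundle. We prove their theorem by differentiating
along the straight line that joins two coordinates. We also give a
short proof of their description of Heisenberg and affine conformal
blocks. It uses no propagation of vacua, and it applies to every $V$
and $H$.
\end{abstract}

\maketitle

\section{Introduction}

The fields of a two-dimensional conformal field theory live on a
curve, whereas a vertex algebra records them as series in a chosen
coordinate. The two descriptions are reconciled in \cite{FBZ}, where a
conformal vertex algebra $V$ is turned into a bundle $\V_C$ on any
smooth curve $C$, and its vertex operators into sections of $\V_C^*$.

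Orbifold models require the twisted modules of \cite{FLM,FFR,D}, and
Frenkel and Szczesny \cite{FS} brought these into the geometric
picture. Let a finite group $H$ act on $V$ and on $C$, and let
$\nu:C\to X=C/H$ be the projection. Their main theorem
\cite[Theorem 5.1]{FS} starts from a compatible family of twisted
modules at the points of a fiber $\nu^{-1}(x)$. It states that the
twisted vertex operators, written in special coordinates, define a
section of $\V_C^*$ on the punctured discs around these points, and
that this section is $H$--invariant and independent of the
coordinates.

The proof in \cite{FS} follows the untwisted one, due to Huang
\cite{H} and presented in \cite[Lemma 5.4.6]{FBZ}. On this route one
first proves a transformation formula for vertex operators. To do so
one checks, by a cocycle identity, that coordinate changes act on
vertex operations, passes from the group to its Lie algebra by the
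exponential map, and applies the Virasoro commutator formula. The
second step needs care, since the exponential map is not onto (see
Remark \ref{exp}).

In this paper we use the fact that special coordinates form the
complement of a hyperplane in a vector space. Any two of them are
joined by a line. Along this line the section is a rational function
of the parameter, and the commutator formula says that its derivative
is zero. This proves the theorem in full (Theorem \ref{main}), with no
action on vertex operations, no cocycle identity and no reduction to
exponentials. The transformation formula becomes a corollary. The
commutator formula plays the same part here as in \cite{H,FBZ,FS}; it
cannot be avoided, because it is the derivative of the theorem.
Differentiation along a path is also an old device, familiar from
Moser \cite{M}. For untwisted vertex operators, families of
coordinates are differentiated in \cite{G1} and \cite[Section 3]{I}.

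The other two theorems of Frenkel and Szczesny
\cite[Theorems 7.1 and 8.1]{FS} say that conformal blocks of the
Heisenberg and affine vertex algebras can be recognized from the
currents alone. Their proof, modeled on \cite[Theorem 8.3.3]{FBZ},
establishes propagation of vacua by the Riemann--Roch theorem and a
spectral sequence. It then builds a sheaf of blocks with one moving
point and identifies its local expansions by induction on monomials.
For an untwisted comparison for chiral enveloping algebras see
\cite[Proposition 5.2]{Ga}, and for general forms of propagation see
\cite{G2,GK}.

We insert no additional point. We show that the vectors whose
one-point functions are rational form a vertex subalgebra, using the
fact that a matrix whose rows and columns lie in a finite-dimensional
space $E$ belongs to $E\otimes E$. This gives a criterion valid for
all $V$ and $H$ (Theorem \ref{gen}). The strategy is in the spirit of
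Dong's lemma (see \cite{K}) and of the rationality arguments on the
sphere in \cite{FHL}. The product formula on which it rests was used
by Bakalov and Milanov \cite{BM} to continue twisted fields
analytically. Finally, in Section \ref{examples} we specialize the
criterion to recover both theorems of \cite{FS}.

\section{Vertex algebras and twisted modules}\label{modules}

Let $V=\bigoplus_{n\geq0}V_n$ be a conformal vertex algebra with
conformal vector $\omega$, and let $\sigma$ be an automorphism with
$\sigma\omega=\omega$ and $\sigma^N=1$. We write $z=t^N$ and
$\pa_z=N^{-1}t^{1-N}\pa_t$, and likewise $z_i=t_i^N$.

A \emph{$\sigma$--twisted module} is a vector space $M$ with operators
\[
Y^M(A,t)=\sum_{n\in\frac1N\Z}A_{(n)}z^{-n-1}:\ M\to M((t)),
\]
linear in $A\in V$. One asks that $Y^M(\vac,t)=\mathrm{Id}$, and that
only indices $n\in\frac lN+\Z$ occur when
$\sigma A=e^{2\pi il/N}A$. The last axiom is the twisted Jacobi
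identity, which we use in its duality form. For $A,B\in V$ there is
$n\geq 0$ such that, for every $v\in M$, the series
\begin{gather*}
Y^M(A,t_1)Y^M(B,t_2)v,\qquad Y^M(B,t_2)Y^M(A,t_1)v,\\
Y^M(Y(A,z_1-z_2)B,t_2)v
\end{gather*}
are the expansions of a single element $(z_1-z_2)^{-n}F$, where
$F\in M[[t_1,t_2]][(t_1t_2)^{-1}]$. The expansions are taken in
$M((t_1))((t_2))$, $M((t_2))((t_1))$ and $M((t_2))((z_1-z_2))$,
respectively. Only the first and third series are listed in \cite{FS};
these are equivalent forms of the usual definition, see \cite{D,L}.

Thus for all large $n$ we have locality,
\begin{equation}\label{local}
(z_1-z_2)^n\,[Y^M(A,t_1),Y^M(B,t_2)]=0,
\end{equation}
and Taylor's formula for $F$ gives, for $k\geq0$,
\begin{equation}\label{product}
Y^M(A_{(n-1-k)}B,t)v=\frac1{k!}\,\pa_{z_1}^k
\Bigl((z_1-z_2)^nY^M(A,t_1)Y^M(B,t_2)v\Bigr)\Big|_{t_1=t_2=t}.
\end{equation}
The case $B=\vac$, $n=0$, $k=1$ reads
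$Y^M(L_{-1}A,t)=\pa_zY^M(A,t)$.

For a power series $u(y)=\sum_{k\geq0}a_ky^k$ put
\[
L[u]=\sum_{k\geq0}a_kL_{k-1},\qquad u_z(y)=u(z+y)-u(z).
\]
The operator $L[u]$ is the residue of $u$ times the Virasoro field,
and it acts on both $V$ and $M$. Apply duality to the pair
$(\omega,A)$. Only integral powers of $z_1$ occur. So, after
multiplication by $u(z_1)$, the residues in $z_1$ of the first two
expansions differ by the residue in $z_1-z_2$ of the third. This is
the usual commutator formula
$[L[u],Y^M(A,t)]=Y^M(L[u(z+y)]A,t)$, where $z$ is treated as a scalar
on the right. Separating the constant term of $u(z+y)$ gives
\begin{equation}\label{comm}
[L[u],Y^M(A,t)]=u(z)\,\pa_zY^M(A,t)+Y^M(L[u_z]A,t).
\end{equation}

\section{Coordinates and twists}\label{twists}

This section recalls from \cite{FBZ,FS} the definitions needed to
state the theorem. Let $C$ be a smooth connected projective curve over
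$\C$. Let $H\subset\Aut(C)$ be a finite group that also acts on $V$ by
automorphisms fixing $\omega$, and let $\nu:C\to X=C/H$. An element
$g\in H$ acts on functions by $g\psi=\psi\circ g^{-1}$.

\subsection{Special coordinates}

The stabilizer $H_p$ of $p\in C$ is cyclic, of order $N=N_p$, and is
generated by the monodromy $h_p$. Let $K_p$ be the field of functions
on the punctured formal disc $\D_p^\times$. A formal coordinate $t$ at
$p$ is \emph{special} if $z=t^N$ is a formal coordinate at $\nu(p)$.
Given one special coordinate $t$, the others are exactly the series
\begin{equation}\label{special}
s=\rho(t)=c_0t+c_1t^{N+1}+c_2t^{2N+1}+\cdots,\qquad c_0\neq0.
\end{equation}
These series form the group $\Aut_N\OO$. We have $s^N=f(z)$ for an
element $f$ of $\Aut\OO=\Aut_1\OO$.

\subsection{Frames}

Let $M$ be an \emph{admissible} $h_p$--twisted module: $L_0$ is
diagonalizable with eigenvalues in $\frac1N\Z$ and, as in
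\cite[Section 3.3]{FS}, the $L_k$ with $k>0$ are locally nilpotent.
Then $M$ carries the algebraic representation $R^M$ of $\Aut_N\OO$
whose derivative at the identity is given by
\begin{equation}\label{R}
R^M\bigl(t+\ep\,u(z)\,\pa_zt\bigr)\equiv1-\ep L[u]\pmod{\ep^2},
\qquad u\in z\C[[z]].
\end{equation}
Here \emph{algebraic} means that $M$ is a union of finite-dimensional
invariant subspaces, on which the matrix entries are polynomials in
$c_0^{\pm1},c_1,c_2,\dots$. Taking $M=V$ and $N=1$ gives the
representation $R^V$ of $\Aut\OO$.

Let $\M_p$ be the twist of $M$ by the torsor of special coordinates at
$p$, and $\V_C$ the twist of $V$ by the bundle of formal coordinates
on $C$. A special coordinate $t$ gives a frame
$e_t:M\xrightarrow{\sim}\M_p$, $v\mapsto(t,v)$. It also gives a frame
$\iota_z:V\otimes K_p\xrightarrow{\sim}\Gamma(\D_p^\times,\V_C)$,
obtained by using the coordinate $z-z(q)$ at a variable point $q$. By
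the definition of a twist, for $s=\rho(t)$ and $w=s^N=f(z)$ we have
\begin{equation}\label{frames}
e_s=e_t\,R^M(\rho),\qquad \iota_w=\iota_z\,R^V(f_z),
\end{equation}
where $f_z(y)=f(z+y)-f(z)$. The group $H$ acts on $\V_C$ by
$g\,\iota_z(A)=\iota_{gz}(gA)$.

\begin{remark}\label{shift}
One may replace $L_0$ on $M$ by $L_0-c$, for a scalar $c$, in the
definitions of admissibility and of $R^M$. The proofs below are
unchanged, since the operator $L[u]$ on $M$ enters only through a
commutator. This covers the twisted Fock module of the Heisenberg
algebra, whose weights lie in $\frac1{16}+\frac12\Z$.
\end{remark}

\subsection{Modules along an orbit}

A \emph{$V$--module along $\nu^{-1}(x)$} is given by admissible
$h_p$--twisted modules $M_p$, $p\in\nu^{-1}(x)$, and isomorphisms
$S_{g,p}:M_p\to M_{gp}$. These isomorphisms commute with $\Aut_N\OO$,
compose according to the group law of $H$, and satisfy
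\begin{equation}\label{S}
S_{g,p}^{-1}\,Y^{M_{gp}}(gA,t)\,S_{g,p}=Y^{M_p}(A,t).
\end{equation}
They induce maps $\M_p\to\M_{gp}$, $(t,v)\mapsto(gt,S_{g,p}v)$, and
are normalized so that $H_p$ acts trivially on $\M_p$. Hence the space
$\M_x=(\bigoplus_p\M_p)^H$ projects isomorphically onto each $\M_p$.
We regard every frame $e_t$ as an isomorphism onto $\M_x$, so that
\begin{equation}\label{eS}
e_{gt}\,S_{g,p}=e_t.
\end{equation}

\section{Twisted vertex operators as invariant sections}

An $\End\M_x$--valued section of $\V_C^*$ on $\D_p^\times$ is a
$K_p$--linear map
\[
\Gamma(\D_p^\times,\V_C)\to\Hom(\M_x,\M_x\widehat\otimes K_p),
\]
where $\M_x\widehat\otimes K_p=\M_x((t))$ for any coordinate $t$ at
$p$.

\begin{theorem}[{\cite[Theorem 5.1]{FS}}]\label{main}
Let $x\in X$ and let $\M_x$ be a $V$--module along $\nu^{-1}(x)$. For
a special coordinate $t$ at $p\in\nu^{-1}(x)$, define an
$\End\M_x$--valued section $\Y_t$ of $\V_C^*$ on $\D_p^\times$ by
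\[
\Y_t(\iota_z(A))=e_t\,Y^{M_p}(A,t)\,e_t^{-1},\qquad A\in V.
\]
Then $\Y_p:=\Y_t$ does not depend on $t$, and the section
$\Y^{\M_x}=(\Y_p)_p$ on $\coprod_{p\in\nu^{-1}(x)}\D_p^\times$ is
$H$--invariant.
\end{theorem}

\begin{proof}
Write $M=M_p$. For any special coordinates $t$ and $s=\rho(t)$, the
rules \eqref{frames} express $\Y_s$ in the frames attached to $t$:
\begin{equation}\label{compare}
e_t^{-1}\,\Y_s(\iota_z(A))\,e_t
=R^M(\rho)\,Y^M\bigl(R^V(f_z)^{-1}A,\rho(t)\bigr)\,R^M(\rho)^{-1}.
\end{equation}

Join two given special coordinates $t',t''$ by the line
$t_\lambda=t'+\lambda(t''-t')$. By \eqref{special}, $t_\lambda$ is a
special coordinate for all $\lambda\in\C$ with at most one exception.
Take $t=t'$ and $s=t_\lambda$ in \eqref{compare} and apply it to a
vector. Since $R^M$ and $R^V$ are algebraic, each Laurent coefficient
of the result is a rational function of $\lambda$, regular away from
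the exceptional value. So it suffices to show that $\Y_{t_\lambda}$
has derivative zero.

Fix a non-exceptional $\lambda$, and now take $t=t_\lambda$ and
$s=t_{\lambda+\ep}$. As $t''-t'\in t\,\C[[z]]$, we have
$\rho(t)=t+\ep\,u(z)\,\pa_zt$ for some $u\in z\C[[z]]$. Modulo $\ep^2$
this gives $f(z)=z+\ep u(z)$ and $f_z(y)=y+\ep u_z(y)$. By \eqref{R},
the coefficient of $\ep$ in \eqref{compare} is therefore
\[
-[L[u],Y^M(A,t)]+Y^M(L[u_z]A,t)+u(z)\,\pa_zY^M(A,t),
\]
which is zero by \eqref{comm}. Hence $\Y_{t'}=\Y_{t''}$.

For $g\in H$ we may now compute $\Y_{gp}$ in the coordinate $gt$. By
\eqref{S} and \eqref{eS},
\[
\Y_{gp}(g\,\iota_z(A))=e_{gt}\,Y^{M_{gp}}(gA,gt)\,e_{gt}^{-1}
=e_t\,Y^{M_p}(A,gt)\,e_t^{-1}=\Y_p(\iota_z(A))\circ g^{-1}.
\]
This is the asserted invariance.
\end{proof}

Being invariant, $\Y^{\M_x}$ descends to the punctured disc at
$x\in X$. Substituting $\Y_s=\Y_t$ in \eqref{compare}, we also obtain
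the transformation formula.

\begin{corollary}[{\cite[Lemma 4.1]{FS}}]\label{trans}
For $\rho\in\Aut_N\OO$ and $f(z)=\rho(t)^N$,
\[
R^M(\rho)\,Y^M\bigl(R^V(f_z)^{-1}A,\rho(t)\bigr)\,R^M(\rho)^{-1}
=Y^M(A,t).
\]
\end{corollary}

\begin{remark}\label{exp}
In \cite{FS} this formula is reduced to first order by appeal to the
surjectivity of the exponential map of $\Aut_N\OO$. That map is not
surjective. If $f(z)=-z+z^3$ were the exponential of a vector field,
the field would have a non-zero linear part and so would be formally
linearizable. Then $f$ would be an involution, whereas
$f(f(z))=z-2z^3+\cdots$. Hence no lift of $f$ to $\Aut_N\OO$ is an
exponential. The argument of \cite{FS} can be repaired by showing that
the formula is preserved under composition and that exponentials
generate the group. The proof above needs neither fact.
\end{remark}

\section{Conformal blocks}

\subsection{Definition}

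Let $x_1,\dots,x_m\in X$, $m\geq1$, be distinct points that include
the branch points of $\nu$, and let $\M_{x_i}$ be a $V$--module along
$\nu^{-1}(x_i)$. Put
\[
P=\nu^{-1}\{x_1,\dots,x_m\},\qquad \Caff=C\setminus P,\qquad
\F=\M_{x_1}\otimes\cdots\otimes\M_{x_m}.
\]
For $p\in P$ let $\Y_p$ act on the factor $\M_{\nu(p)}$ of $\F$. Each
$\phi\in\F^*$ and $v\in\F$ then give sections
\begin{equation}\label{onepoint}
a\mapsto\phi(\Y_p(a)v),\qquad p\in P,
\end{equation}
of $\V_C^*$ on the punctured discs $\D_p^\times$.

\begin{definition}[{\cite[Section 6]{FS}}]
The functional $\phi$ is a \emph{conformal block} if, for every $v$,
the sections \eqref{onepoint} are the restrictions of one section of
$\V_C^*$ regular on $\Caff$.
\end{definition}

Such an extension is unique, so it is $H$--invariant by Theorem
\ref{main}.

\subsection{Reduction to generators}

\begin{theorem}\label{gen}
Let $W\subset V$ be an $\Aut\OO$--stable subspace that generates $V$
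as a vertex algebra, and let $\W\subset\V_C$ be the associated
subbundle. Then $\phi\in\F^*$ is a conformal block if and only if, for
every $v\in\F$, the restrictions of \eqref{onepoint} to $\W$ extend to
one section of $\W^*$ regular on $\Caff$.
\end{theorem}

\begin{proof}
The condition is clearly necessary. Assume it, and fix $q\in\Caff$.
Choose a rational function $z$ on $X$ that vanishes to order exactly
one at each of $x_1,\dots,x_m,\nu(q)$, and pull it back to $C$. It is
a local coordinate at $q$, so it gives a frame $\iota_z$ of $\V_C$ on
a Zariski neighborhood of $q$. At each $p\in P$ choose a root
$t_p=z^{1/N_p}$. This is a special coordinate, so by Theorem
\ref{main} the operator
\[
A_p(t_p):=\Y_p(\iota_z(A))
\]
is $Y^{M_p}(A,t_p)$ in the frame $e_{t_p}$.

We identify a rational function on $C$ with the family of its
expansions in the $t_p$, $p\in P$. Call $A\in V$ \emph{good} if there
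is an effective divisor $D$ on $\Caff\setminus\{q\}$ such that
\[
\bigl(\phi(A_p(t_p)v)\bigr)_{p\in P}\in\Gamma(\Caff,\OO_C(D))
\qquad\text{for all }v\in\F.
\]
Good vectors form a subspace containing $\vac$. By hypothesis it
contains every $A\in W$: take for $D$ the polar divisor on $\Caff$ of
the rational section $\iota_z(A)$ of $\W$. We claim that it is a
vertex subalgebra.

Let $A$ and $B$ be good, with a common divisor $D$. Choose $n$ so
large that $A_{(j)}B=0$ for $j\geq n$, that \eqref{product} holds in
each $M_p$, and that for all $p,p'\in P$ and $v\in\F$
\begin{equation}\label{G}
\begin{aligned}
G_{pp'}(s,t):={}&(s^{N_p}-t^{N_{p'}})^n\,\phi(A_p(s)B_{p'}(t)v)\\
={}&(s^{N_p}-t^{N_{p'}})^n\,\phi(B_{p'}(t)A_p(s)v).
\end{aligned}
\end{equation}
This is possible. If $\nu(p)\neq\nu(p')$, the two operators act on
different tensor factors. If $p'=gp$, then $gt_p=\zeta t_{p'}$ with
$\zeta^{N_p}=1$. In that case $H$--invariance gives
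$B_{p'}(t)=(g^{-1}B)_p(\zeta t)$, and \eqref{local} applies.

Fix $v$. The first line of \eqref{G} bounds the exponents of $t$ from
below, and the second bounds those of $s$. So for some $r$ all the
$G_{pp'}$ lie in $(st)^{-r}\C[[s,t]]$. Let $(z)_\infty$ be the polar
divisor of $z$ on $C$, and put
\[
D'=D+n\,(z)_\infty,\qquad E=\Gamma(C,\OO_C(D'+rP)).
\]
The space $E$ is finite-dimensional. View the coefficients of all the
$G_{pp'}$ as one matrix $G$, with rows and columns indexed by
$P\times\Z$. A column is obtained by fixing $p'$ and a power of $t$.
By the first line of \eqref{G} it has the form
\[
\Bigl(\,\sum_{j=0}^n z^j\,\phi(A_p(t_p)v_j)\Bigr)_{p\in P},
\]
with vectors $v_j\in\F$ independent of $p$. Since $A$ is good, every
column lies in $E$. In the same way, the second line and the goodness
of $B$ show that every row lies in $E$.

Expand the columns in a basis $\psi_i$ of $E$, so that
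$G=\sum_i\psi_i\otimes\chi_i$. The Laurent coefficients, as
functionals on $E$, span $E^*$. Hence each $\chi_i$ is a finite linear
combination of rows, and $\chi_i\in E$. Formula \eqref{product},
applied to $G_{pp}$, now gives
\[
\bigl(\phi((A_{(n-1-k)}B)_p(t_p)v)\bigr)_{p\in P}
=\frac1{k!}\sum_i(\pa_z^k\psi_i)\,\chi_i,\qquad k\geq0.
\]
On $\Caff$ the poles of $\psi_i$ and $\chi_i$ are bounded by $D'$,
which avoids $q$ and does not depend on $v$. Moreover, $\pa_z$ is a
rational vector field regular at $q$. So the poles of the right-hand
side on $\Caff$ are also bounded by a divisor that avoids $q$ and does
not depend on $v$. Thus all products $A_{(j)}B$ are good, as claimed.

Since $W$ generates $V$, every vector is good. Any rational section
$a$ of $\V_C$ is a finite combination of sections $\iota_z(A)$ with
rational coefficients, and these are regular at $q$ if $a$ is.
Therefore $(\phi(\Y_p(a)v))_{p\in P}$ is a rational function
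$\Phi_v(a)$, regular at $q$ whenever $a$ is. The $\C(C)$--linear map
$\Phi_v$ is defined without reference to $z$ or $q$, and $q$ was
arbitrary. So $\Phi_v$ is a section of $\V_C^*$ regular on $\Caff$,
and it extends \eqref{onepoint}.
\end{proof}

\section{Examples: Heisenberg and affine vertex algebras}
\label{examples}

\subsection{Currents}

Suppose that $V$ is generated by an $H$--stable, finite-dimensional
space $W$ of primary vectors of weight one. On $W$ the operator
$R^V(f_z)$ is the scalar $f'(z)^{-1}$, so $\W^*=W^*\otimes\Omega_C$.
Put $\varpi_p(J)=\Y_p(\iota_z(J))\,dz$ for $J\in W$. Theorem \ref{gen}
becomes the following statement.

\begin{corollary}\label{forms}
A functional $\phi$ is a conformal block if and only if, for all
$J\in W$ and $v\in\F$, the one-forms $\phi(\varpi_p(J)v)$, $p\in P$,
extend to one regular one-form on $\Caff$.
\end{corollary}

To pass to Lie algebras we use the strong residue theorem, a form of
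Serre duality (see \cite{T}). It says that one-forms $\eta_p$ on
$\D_p^\times$, $p\in P$, extend to one regular one-form on $\Caff$ if
and only if $\sum_p\Res_p\psi\,\eta_p=0$ for all $\psi\in\C[\Caff]$.

Define linear maps $r_p:W\otimes\C[\Caff]\to\End\F$ by
\[
r_p(J\otimes\psi)=N_p^{-1}\Res_p\psi\,\varpi_p(J).
\]
If $\psi=\sum_n a_nz^n$ at $p$, with $n\in\frac1{N_p}\Z$, this is the
operator $\sum_n a_nJ_{(n)}$ in the frame $e_t$. Choose a point
$p_i\in\nu^{-1}(x_i)$ for each $i$.

\begin{corollary}\label{lie}
A functional $\phi$ is a conformal block if and only if
$\phi\circ\sum_i r_{p_i}(\mu)=0$ for all
$\mu\in(W\otimes\C[\Caff])^H$.
\end{corollary}

\begin{proof}
By Corollary \ref{forms} and the residue theorem, $\phi$ is a
conformal block if and only if $\phi\circ\sum_{p\in P}N_pr_p(\mu)=0$
for all $\mu\in W\otimes\C[\Caff]$. Theorem \ref{main} gives
$r_{gp}(\mu)=r_p(g^{-1}\mu)$. Hence
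\[
\sum_{p\in P}N_p\,r_p(\mu)=\sum_i\sum_{g\in H}r_{gp_i}(\mu)
=\sum_i r_{p_i}\Bigl(\sum_{g\in H}g^{-1}\mu\Bigr).
\]
The sums $\sum_g g^{-1}\mu$ are exactly the $H$--invariant elements.
\end{proof}

\subsection{The Heisenberg vertex algebra}

Let $V=\pi$ be the rank one Heisenberg vertex algebra with
$\omega=\frac12b_{-1}^2\vac$, and let $H=\Z/2\Z$ act by
$b_n\mapsto-b_n$. Take $W=\C\,b_{-1}\vac$. Then Corollary \ref{forms}
is \cite[Theorem 7.1]{FS}. Corollary \ref{lie} identifies conformal
blocks with the functionals invariant under the odd functions on
$\Caff$.

\subsection{Affine vertex algebras}

Let $V=V_k(\g)$, with $\g$ simple, $k\neq-h^\vee$ and the Sugawara
conformal vector, and let $H$ act through automorphisms of $\g$. Take
$W=V_1=\g$. Corollary \ref{lie} identifies conformal blocks with the
$(\g\otimes\C[\Caff])^H$--invariant functionals on $\F$. For cyclic
$H$ this Lie algebra is the algebra
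$\g^\sigma_{\mathrm{out}}(\Caff)$ of \cite{FS}, and we recover
\cite[Theorem 8.1]{FS}.

\end{document}
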